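# Newtonian Limit and Gravitational Radiation from the Superstring Effective Action at Finite α′

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study slowly moving, weakly gravitating sources in the four-dimensional superstring effective action. The Gauss–Bonnet and Chern–Simons couplings are kept to all orders in α′, and no symmetry is assumed. The Newtonian limit reduces to two equations of Monge–Ampère type, and the spatial metric is a local expression in their solution. From this limit we derive the luminosity of a general source. A dilaton monopole, a dilaton quadrupole and a Kalb–Ramond dipole radiate at the same post-Newtonian order as the Einstein quadrupole, even in the absence of spin. A source without mirror symmetry can also emit Kalb–Ramond monopole radiation one order earlier. Spherical sources are solved exactly, and the scalar luminosity of an eccentric binary is obtained in closed form at order α′².

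## 1 Introduction

At low energies the heterotic string adds the dilaton and the Kalb–Ramond two-form to Einstein's theory, and couples them to terms quadratic in the curvature. Kehagias [1] examined the consequences for slowly moving matter. He found that the first post-Newtonian metric is that of general relativity. He also found that at order $\alpha'^0$, with the dilaton neglected, the coupling of the two-form to spin adds monopole and dipole terms to the luminosity. Our aim is to obtain the luminosity with the dilaton and both curvature couplings retained.

In units $G=c=1$ and with signature $(-+++)$, the action is

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2-\tfrac12\big(e^{\phi}\partial_\mu a-\lambda J_\mu\big)^2+\alpha\big(e^{-\phi}\mathcal G-a\mathcal P\big)\Big]+I_m ,\tag{1}
$$

where $\alpha=\alpha'/8$. Here $\mathcal G$ is the Gauss–Bonnet invariant, $\mathcal P=R_{\mu\nu\rho\sigma}\tilde R^{\mu\nu\rho\sigma}$, and $J^\mu$ is the axial current. As in [1], $I_m$ does not contain the dilaton $\phi$ or the axion $a$.

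For $\lambda=0$ this is the heterotic action in the form of Cano and Ruipérez [2]. The spin coupling of [1] is included as follows. If $b_\mu$ is the dual of the three-form field strength and $a$ is the multiplier for its Bianchi identity, the relevant terms are $\frac12e^{-2\phi}b^2+\lambda e^{-\phi}b\cdot J+a(\nabla\cdot b-\alpha\mathcal P)$. Eliminating $b$ gives eq. (1). We leave $\lambda$ arbitrary. The dilaton equation can then be written as

$$
\Box e^{\phi}=e^{\phi}(\partial\phi)^2+e^{2\phi}\partial^\mu a\,(e^{\phi}\partial_\mu a-\lambda J_\mu)+\alpha\mathcal G .\tag{2}
$$

The two curvature couplings have been studied extensively since [1]. The first post-Newtonian limit was reexamined in [3]. Amendola, Charmousis and Davis [4] allowed $\alpha$ to be large enough to enter at Newtonian order, and we adopt their counting. They and Elder and Sakstein [5] took the spatial metric to be conformally flat and solved the equations perturbatively for symmetric sources. Finite coupling has also been treated for static and slowly rotating stars [6,7].

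Radiation has been computed for compact bodies, either at small coupling or with the bodies replaced by point particles carrying scalar charges [8–12]. We know of no radiation formula for a general extended source at finite coupling. Such a formula, eq. (30), is our main result.

Section 2 sets up the approximation, and section 3 solves for the near-zone fields. The radiation is derived in section 4 and applied to binaries in section 5. The derivation is a matched post-Newtonian expansion in the usual sense: we assume that solutions with the stated expansion and no incoming radiation exist. For the limiting equations, existence is proved below.

## 2 The post-Newtonian approximation

Let the source be smooth and of unit size, and let $\epsilon$ be its typical velocity. With $\rho=T^{00}$, $j_i=T^{0i}$ and $S_i=J_i$, we take

$$
\rho\sim\epsilon^2,\qquad j_i,\ \lambda S_i\sim\epsilon^3,\qquad T^{ij},\ \lambda J^0\sim\epsilon^4,\qquad \partial_t\sim\epsilon,\qquad \alpha\sim\epsilon^{-2}.\tag{3}
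$$

The last condition keeps $\alpha\rho$ finite. The conventional scheme of [1,3] is recovered by expanding afterwards in $\alpha$. We write

$$
ds^2=-N^2dt^2+\gamma_{ij}(dx^i+A_idt)(dx^j+A_jdt),\qquad N=1-U+\dots,\qquad\gamma_{ij}=\delta_{ij}+h_{ij}+\dots\tag{4}
$$

The fields $U$, $h_{ij}$ and $\phi$ are of order $\epsilon^2$, while $A_i$ and $a$ are of order $\epsilon^3$. All vanish at infinity and have corrections of relative order $\epsilon^2$.

Some matrix notation will shorten the calculation:

$$
X\cdot Y=X_{ij}Y_{ij},\qquad (X\times Y)_{ij}=\varepsilon_{ikl}\varepsilon_{jmn}X_{km}Y_{ln},\qquad(\operatorname{curl}X)_{ij}=\varepsilon_{ikl}\partial_kX_{lj}.\tag{5}
$$

The product $X\cdot(Y\times Z)$ is symmetric in its three arguments. Also $X\times X=2\operatorname{cof}X$, where cof is the cofactor matrix, and $1\times X=(\operatorname{tr}X)1-X$ for symmetric $X$. If $X$ is a Hessian, which includes the unit matrix, then

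$$
\partial_i(X\times Y)_{ij}=-\varepsilon_{jmn}X_{km}(\operatorname{curl}Y)_{kn}.\tag{6}
$$

In particular, the cross product of two Hessians is divergence-free. The Hessians we need are

$$
u_{ij}=\partial_i\partial_jU,\qquad f_{ij}=\partial_i\partial_j\phi,\qquad M=1+4\alpha f .
$$

The linearized Einstein tensor of $\gamma_{ij}$ is

$$
G_{ij}(h)=\tfrac12\varepsilon_{ikl}\varepsilon_{jmn}\partial_k\partial_mh_{ln}.\tag{7}
$$

This operator is self-adjoint and divergence-free, and it vanishes exactly on pure gauge perturbations. For a Hessian $X$ it gives $G(\psi X)=\frac12(\partial\partial\psi)\times X$.

The other components of the linearized Riemann tensor are $E$ and $B$, where

$$
K_{ij}=\tfrac12(\dot h_{ij}-\partial_iA_j-\partial_jA_i),\qquad E=-u-\dot K,\qquad B=\operatorname{curl}K .\tag{8}
$$

With a suitable orientation, the quadratic parts of the two invariants are

$$
\mathcal G_2=8(E\cdot G-B_{ij}B_{ji}),\qquad \mathcal P_2=8(E+G)\cdot B .\tag{9}
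$$

Since $\dot G=2G(K)$, direct differentiation gives $\partial_i\partial_j(K\times K)_{ij}=2(K\cdot\dot G-B_{ij}B_{ji})$. Therefore

$$
\mathcal G_2=-8\,G\cdot u-8\,\partial_t(K\cdot G)+4\,\partial_i\partial_j(K\times K)_{ij}.\tag{10}
$$

We now expand the action. The term $\alpha\mathcal G$ is topological, so $\alpha e^{-\phi}\mathcal G$ contributes through $-\alpha\phi\,\mathcal G$. Up to total derivatives, the Lagrangian density starts at order $\epsilon^4$ with

$$
16\pi\mathcal L_4=-\tfrac12h\cdot G+2U\operatorname{tr}G-\tfrac12|\nabla\phi|^2+8\alpha\phi\,G\cdot u+16\pi\rho U .\tag{11}
$$

The fields $A_i$ and $a$ first appear at order $\epsilon^6$. Using eq. (10) and $K\cdot K-(\operatorname{tr}K)^2=-1\cdot(K\times K)$, the terms that contain them are

$$
16\pi\mathcal L_6=-M\cdot(K\times K)-8\alpha\dot\phi\,K\cdot G-\tfrac12|\nabla a-\lambda\mathbf S|^2-8\alpha a\,(G-u)\cdot B+16\pi\,\mathbf j\cdot\mathbf A .\tag{12}
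$$

Any further factor of a field raises the order by at least two. The matter obeys the Newtonian equations

$$
\dot\rho+\nabla\cdot\mathbf j=0,\qquad \partial_tj_i+\partial_kT^{ik}=\rho\,\partial_iU .
$$

We work in the centre-of-mass frame.

## 3 The Newtonian limit at finite α′

Because $G$ is divergence-free, $\phi\,G\cdot u$ equals $U\,G\cdot f$ up to a divergence. The terms of eq. (11) that involve $h$ are thus $-\frac12h\cdot G(h)+2UM\cdot G(h)$. Varying $h$ gives $G(h-2UM)=0$. After a spatial coordinate transformation,

$$
h_{ij}=2U\,(\delta_{ij}+4\alpha\,\partial_i\partial_j\phi),\qquad G=M\times u .\tag{13}
$$

This solves all six spatial Einstein equations. Varying $U$ and $\phi$ gives $M\cdot G=-8\pi\rho$ and $\nabla^2\phi=-8\alpha\,G\cdot u$, that is,

$$
\operatorname{cof}(1+4\alpha f)\cdot u=-4\pi\rho,\tag{14}
$$

$$
\nabla^2\phi=-16\alpha\,\operatorname{cof}(u)\cdot(1+4\alpha f).\tag{15}
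$$

These two equations determine the Newtonian potential exactly in $\alpha$. They follow from

$$
\mathcal L=\rho U-\frac1{8\pi}(\operatorname{cof}M)_{ij}\,\partial_iU\partial_jU-\frac1{32\pi}|\nabla\phi|^2 ,\tag{16}
$$

whose interactions have the Galileon structure of [13]. The Hessian of the dilaton acts as a dielectric tensor for gravity.

To see that solutions exist, regard $(\alpha\nabla^2U,\alpha\nabla^2\phi)$ as the unknown, in a weighted Hölder space of functions decaying like $r^{-6}$. By the standard estimate for the Newtonian potential, $\alpha u$ and $\alpha f$ then lie in the corresponding space with decay $r^{-3}$, with bounded norm. Eqs. (14,15) express the unknown as $(-4\pi\alpha\rho,0)$ plus terms quadratic and cubic in $\alpha u$ and $\alpha f$. Such terms decay like $r^{-6}$.

The equations therefore define a contraction when $\alpha\rho$ is below a fixed bound in this norm. There is a unique small solution, it has $M>0$, and it is a convergent power series in $\alpha$. What follows applies to any smooth solution with this decay and with $M>0$.

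We turn to the shift and the axion. Define

$$
\boldsymbol\Omega=\nabla\times\mathbf A,\qquad Z=G+1\times u=(1+M)\times u .
$$

The matrix $Z$ is symmetric and divergence-free. We have $B_{ij}=\frac12(\operatorname{curl}\dot h)_{ij}-\frac12\partial_j\Omega_i$, which is traceless, so $(G-u)\cdot B=Z\cdot B$. Eq. (6) gives

$$
2\partial_i(M\times K)_{ik}=\partial_i(M\times\dot h)_{ik}-[\nabla\times(M\boldsymbol\Omega)]_k .
$$

Varying $\mathbf A$ and $a$ in eq. (12), we then find

$$
\nabla\times(M\boldsymbol\Omega-4\alpha Z\nabla a)=-16\pi\,\tilde{\mathbf j},\qquad\nabla\cdot\boldsymbol\Omega=0,\tag{17}
$$

$$
\nabla\cdot(\nabla a+4\alpha Z\boldsymbol\Omega-\lambda\mathbf S)=4\alpha\,Z\cdot\operatorname{curl}\dot h ,\tag{18}
$$

where $16\pi\tilde j_k=16\pi j_k-\partial_i(M\times\dot h+8\alpha\dot\phi\,G)_{ik}$. The integrability condition of eq. (17) holds, since

$$
16\pi\nabla\cdot\tilde{\mathbf j}=-16\pi\dot\rho-2\,\partial_t(M\cdot G)=0 .
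$$

This linear system has a unique solution with $\boldsymbol\Omega$ and $\nabla a$ square integrable. Indeed, multiply eq. (17) by $\mathbf A$ and eq. (18) by $-a$, integrate and add. The mixed terms cancel and leave $\int(\boldsymbol\Omega\cdot M\boldsymbol\Omega+|\nabla a|^2)$. This form is coercive for $M>0$, so the Lax–Milgram theorem applies.

Two integrals will appear repeatedly:

$$
\mathcal U=\int\rho U\,d^3x,\qquad\mathcal D=\int|\nabla\phi|^2d^3x .
$$

Let us illustrate the equations in two cases. The first is the conventional scheme, in which $\alpha$ is held fixed and $\phi=O(\epsilon^4)$. Extremizing eq. (16) over $\phi$ then adds $\mathcal D/32\pi$ to the Newtonian Lagrangian. This term is of order $\alpha^2\epsilon^8$, which is second post-Newtonian order, in agreement with [1,3]. For unpolarized matter it is the whole correction at that order, because the axion enters at $\alpha^2\epsilon^{10}$.

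The second case is a spherical source, static or pulsating, with mass $m(r,t)$ inside radius $r$. For three radial Hessians with tangential eigenvalues $x_1,x_2,x_3$, the triple product equals $2r^{-2}(r^3x_1x_2x_3)'$. Setting $\zeta=1+4\alpha\phi'/r$, we can integrate eqs. (14,15) once:

$$
U'=-\frac{m}{r^2\zeta^2},\qquad\zeta^3(1-\zeta)=\frac{64\alpha^2m^2}{r^6}.\tag{19}
$$

The maximum of $\zeta^3(1-\zeta)$ is $27/256$, attained at $\zeta=3/4$. Hence a smooth solution with $\frac34<\zeta\le1$ exists if

$$
\max_r\frac{m}{r^3}<\frac{3\sqrt3}{16\,\alpha'},\tag{20}
$$

and no solution exists if the inequality is reversed. A restriction of this kind on the central density of static stars was found in [6]. Outside the source, eq. (19) gives $U=m/r+\frac{128}{7}\alpha^2m^3/r^7+\dots$, which agrees with [4] after a change of normalization.

## 4 Radiation

Relative to the Einstein terms, the $\alpha$-dependent terms fall off like $r^{-3}$. In the region $1\ll r\ll\epsilon^{-1}$, eq. (13) becomes $h_{ij}=2U\delta_{ij}+O(r^{-6})$. The near-zone fields can therefore be matched to outgoing linear waves in the standard way [14]:

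$$
U=\frac mr+\frac12\partial_i\partial_j\frac{I_{ij}}r+\dots,\qquad
\phi=\frac Qr+\frac12\partial_i\partial_j\frac{D_{ij}}r+\dots,\qquad
a=\frac qr-\partial_i\frac{\mu_i}r+\dots\tag{21}
$$

The moments are evaluated at $t-r$, and $I_{ij}$ and $D_{ij}$ are trace-free. We label the scalar multipoles by their angular pattern.

A moment of multipole order $l$ and size $\epsilon^n$ radiates a power of order $\epsilon^{2n+2l+2}$. Through order $\epsilon^{10}$ we thus need:

- the moments $l\le2$ of $U$ and $\phi$ at order $\epsilon^2$;
- the moments $l\le1$ of $a$ at order $\epsilon^3$;
- the monopole of $\phi$ at order $\epsilon^4$.

The current quadrupole of the metric first radiates at order $\epsilon^{12}$.

We begin with the metric. Since $\operatorname{cof}M$ is divergence-free, eq. (14) reads

$$
\nabla^2U=-4\pi\rho-\partial_i\partial_j[U(\operatorname{cof}M-1)_{ij}] .
$$

The mass and the mass dipole keep their Newtonian form. With angle brackets denoting the symmetric trace-free part, the quadrupole is

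$$
I_{ij}=\int\Big[\rho\,x^{\langle i}x^{j\rangle}+\frac1{2\pi}U(\operatorname{cof}M)_{\langle ij\rangle}\Big]d^3x .\tag{22}
$$

Similarly, $\nabla^2\phi=-8\alpha\,\partial_i\partial_j(UG_{ij})$ with $UG=O(r^{-4})$. So the dilaton has no monopole and no dipole at order $\epsilon^2$, for any $\alpha$. Its second moment is

$$
\int x^ix^j\nabla^2\phi\,d^3x=-16\alpha\int UG_{ij}\,d^3x=16\alpha V_{ij},\qquad V=\int M\times(\nabla U\otimes\nabla U)\,d^3x .
$$

Hence

$$
D_{ij}=-\frac{4\alpha}{\pi}V_{\langle ij\rangle}.\tag{23}
$$

The trace of $V$ is fixed by the field equations. Multiplying eq. (14) by $U$ and eq. (15) by $\phi$, and integrating by parts, gives

$$
\int(M\times M)_{ij}\,\partial_iU\partial_jU=8\pi\mathcal U,\qquad\int(4\alpha f\times M)_{ij}\,\partial_iU\partial_jU=-\tfrac12\mathcal D .
$$

Subtracting, we obtain $\operatorname{tr}V=8\pi\mathcal U+\frac12\mathcal D$.

The dilaton monopole at order $\epsilon^4$ would seem to require the next post-Newtonian metric, but eq. (2) avoids this. Multiply eq. (2) by $\sqrt{-g}$ and integrate over a large ball in the near zone. The axion term is of order $\epsilon^6$, and metric corrections to the surface flux vanish at large radius. At order $\epsilon^4$ there remains

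$$
-4\pi Q=\mathcal D+\frac{d^2}{dt^2}\int\phi\,d^3x+\alpha\int\sqrt{-g}\,\mathcal G\,d^3x .\tag{24}
$$

The spherical mean of $\phi$ is $O(r^{-4})$, so Green's identity gives

$$
\int\phi\,d^3x=\frac16\int r^2\nabla^2\phi\,d^3x=\frac83\alpha\operatorname{tr}V .
$$

In the last term of eq. (24) we need $\sqrt{-g}\,\mathcal G$ through order $\epsilon^6$. Its part independent of $K$ is exactly $8\sqrt\gamma\,G^{ij}[\gamma]D_iD_jN$, where $G^{ij}[\gamma]$ is the full spatial Einstein tensor and $D_i$ is the spatial covariant derivative. This is a divergence and integrates to zero. The terms involving $K$ are, to this order, those of eq. (10). Therefore

$$
\int\sqrt{-g}\,\mathcal G\,d^3x=-8\frac d{dt}\int K\cdot G\,d^3x=-2\frac{d^2}{dt^2}\int h\cdot G\,d^3x=32\pi\,\ddot{\mathcal U},
$$

where the last step uses $h\cdot G=2U\,M\cdot G=-16\pi\rho U$. Collecting terms,

$$
Q=-\frac{\mathcal D}{4\pi}-\alpha\frac{d^2}{dt^2}\Big(\frac{40}3\,\mathcal U+\frac{\mathcal D}{3\pi}\Big).\tag{25}
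$$

The axion moments are read from eq. (18). The dipole is

$$
\boldsymbol\mu=\frac1{4\pi}\int\Big[\lambda\mathbf S-4\alpha Z\boldsymbol\Omega-4\alpha\,\mathbf x\,(Z\cdot\operatorname{curl}\dot h)\Big]d^3x ,\tag{26}
$$

and the monopole is $q=-(\alpha/\pi)\int Z\cdot\operatorname{curl}\dot h\,d^3x$.

To simplify the monopole, consider the Chern–Simons form $c(X,Y)=\int G(X)\cdot\operatorname{curl}Y\,d^3x$. It vanishes if either argument is pure gauge or has the form $\psi1$. The latter holds because $\operatorname{curl}(\psi1)$ and $\operatorname{curl}G(\psi1)$ are antisymmetric. So $c$ depends only on the transverse-traceless parts, on which $G=-\frac12\nabla^2$, and it is symmetric. As $Z=G(h+2U1)$,

$$
q=-\frac{\alpha}{2\pi}\frac d{dt}c(h,h),\qquad c(h,h)=32\alpha^2\int(u\times f)_{ij}\,\varepsilon_{ikl}\,\partial_kU\,f_{lj}\,d^3x .\tag{27}
$$

Varying the identity $f\operatorname{cof}f=(\det f)1$ in the direction $u$ shows that $f(u\times f)+u\operatorname{cof}f$ is a multiple of the unit matrix. Substituting this and integrating once by parts, we get

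$$
q=-\frac{16\alpha^3}{\pi}\,\dot C,\tag{28}
$$

where

$$
C=\int\partial_iU\,\partial_jU\,(\operatorname{curl}\operatorname{cof}f)_{ij}\,d^3x .\tag{29}
$$

The scalar energy flux is $(\dot\phi^2+\dot a^2)/16\pi$. Inserting eq. (21), integrating over angles and adding the graviton flux, we arrive at the luminosity

$$
\boxed{\,L=\frac15\dddot I_{ij}\dddot I_{ij}+\frac14\dot Q^2+\frac1{120}\dddot D_{ij}\dddot D_{ij}+\frac1{12}|\ddot{\boldsymbol\mu}|^2+\frac14\dot q^2\,}\tag{30}
$$

The moments are given by eqs. (22), (23), (25), (26) and (28). Each is exact in $\alpha$ and has corrections of relative order $\epsilon^2$.

The first four terms of eq. (30) are of order $\epsilon^{10}$, and the last is of order $\epsilon^8$. Since $C$ is a pseudoscalar, $q$ vanishes for a source with a plane of symmetry. Whenever $q$ vanishes, the first four terms are the complete leading luminosity. Otherwise the last term leads, and its post-Newtonian correction, which we have not computed, is comparable to the other four.

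We must check that $C$ does not vanish identically. Its leading term in $\alpha$ is a homogeneous polynomial of degree six in $\rho$, obtained by using $\nabla^2\phi=-16\alpha\operatorname{tr}\operatorname{cof}u$. A polynomial that vanishes on all positive densities vanishes on all their differences, so we may test it on signed densities.

Take $U=U_0+\eta U_1$, where $U_0$ and $U_1$ have disjoint compact supports and $U_0$ is axisymmetric with $V_{\langle ij\rangle}\ne0$. Then $\phi=\phi_0+\eta^2\phi_1$, and the coefficient of $\eta^2$ in $C$ is

$$
\int\nabla U_1\cdot(\operatorname{curl}\operatorname{cof}f_0)\nabla U_1+\int\nabla U_0\cdot\operatorname{curl}(f_0\times f_1)\nabla U_0 .
$$

In the second integral $\phi_1$ may be averaged about the axis. The integral then vanishes by reflection in a meridian plane.

For the first integral, note that $\phi_0\propto P_2(\cos\theta)/r^3$ at large distance. On the equator, in cylindrical components $(\varpi,\varphi,z)$ and with a common normalization,

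$$
f_0=\varpi^{-5}\operatorname{diag}(12,-3,-9),\qquad Y\equiv\operatorname{cof}f_0=\varpi^{-10}\operatorname{diag}(27,-108,-36).
$$

Using $\partial_iY_{ij}=0$, one finds

$$
(\operatorname{curl}Y)_{z\varphi}+(\operatorname{curl}Y)_{\varphi z}=\frac{8Y_{\varpi\varpi}-8Y_{\varphi\varphi}+10Y_{zz}}{\varpi}=\frac{720}{\varpi^{11}}\neq0 .
$$

If $U_1$ is a short-wavelength packet placed there, with wave vector along $\mathbf e_\varphi+\mathbf e_z$, the first integral is nonzero. Thus $C\ne0$ for some positive densities.

The leading term of $C$ scales as the inverse fourteenth power of the size at fixed mass, so such a body emits monopole radiation when it pulsates homologously. The same argument shows that $h$ can have a transverse-traceless part. The conformally flat form used in [4,5] is therefore not available for a general source.

We close this section with two special cases. For a radially pulsating body only $Q$ radiates, and eq. (19) reduces it to the quadratures

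$$
\mathcal U=\int_0^\infty\frac{m^2}{r^2\zeta^2}\,dr,\qquad\mathcal D=\frac{\pi}{4\alpha^2}\int_0^\infty(1-\zeta)^2r^4\,dr .\tag{31}
$$

The second case is small $\alpha$, where $q=O(\alpha^5)$ drops out. Let

$$
W_{ij}=\int\rho\,x^i\partial_jU\,d^3x=\frac1{4\pi}\int\Big(\partial_iU\partial_jU-\tfrac12\delta_{ij}|\nabla U|^2\Big)d^3x
$$

be the Newtonian potential-energy tensor, with trace $W=-\mathcal U/2$. To first order in $\alpha$, eqs. (23,25) give $D_{ij}=16\alpha W_{\langle ij\rangle}$ and $Q=\frac{80}3\alpha\ddot W$.

In eq. (26) the last term is of higher order, and we may use

$$
Z=2(1\,\nabla^2U-u),\qquad \boldsymbol\Omega=-4\nabla\times\int\frac{\mathbf j(\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x' .
$$

Then $\int Z\boldsymbol\Omega=-8\pi\int\rho\,\boldsymbol\Omega=-32\pi\int\nabla U\times\mathbf j$. The scalar part of the luminosity becomes

$$
L_s=\frac{1600}{9}\alpha^2\dddot W^2+\frac{32}{15}\alpha^2\dddot W_{\langle ij\rangle}\dddot W_{\langle ij\rangle}+\frac1{12}|\ddot{\boldsymbol\mu}|^2,\tag{32}
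$$

$$
\boldsymbol\mu=\frac\lambda{4\pi}\int\mathbf S\,d^3x+32\alpha\int\nabla U\times\mathbf j\,d^3x .\tag{33}
$$

At $\alpha=0$ only the spin term survives, which is the mechanism of [1]. All the other terms are present for unpolarized matter.

## 5 Binary systems

Consider two spherical, non-spinning bodies with masses $m_1,m_2$ and total mass $m$. Let their separation be $r\boldsymbol\nu$, with $\boldsymbol\nu$ a unit vector, and their relative velocity $\mathbf v$. We work at order $\alpha^2$ and neglect the radii compared with $r$. Up to constants,

$$
W_{ij}=-\frac{m_1m_2}{r}\,\nu_i\nu_j,\qquad\boldsymbol\mu=-32\alpha\,m_1m_2\,\frac{\boldsymbol\nu\times\mathbf v}{r^2}.\tag{34}
$$

Scalar waves generated by the interaction of two point masses were studied for quasi-circular orbits in [8] and for scattering in [12]. Here we average over a bound orbit of arbitrary eccentricity $e$.

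Put $w=p/r=1+e\cos\theta$ and $k=1-e^2$. Then $d/dt=(m/p^3)^{1/2}\partial_\tau$ with $\partial_\tau=w^2d/d\theta$, and $|\boldsymbol\mu|=32\alpha m_1m_2\sqrt{mp}\,w^3/p^3$. From $w''=1-w$ and $w'^2=-k+2w-w^2$ we get

$$
\begin{aligned}
\partial_\tau^3w&=w^4w'(-6k+20w-15w^2),\\
\partial_\tau^2w^3&=3w^5(-4k+9w-5w^2),\\
\partial_\tau^3\big(w\exp 2i\theta\big)&=w^4\big[w'(-6k+20w-51w^2)+iw(-36k+82w-54w^2)\big]\exp 2i\theta .
\end{aligned}
$$

The squared norm of $\partial_\tau^3(w\,\nu_{\langle i}\nu_{j\rangle})$ is $\frac12|\partial_\tau^3(w\exp2i\theta)|^2+\frac16(\partial_\tau^3w)^2$. The orbital average is $k^{3/2}\oint d\theta/(2\pi w^2)$, so every integrand is a polynomial in $\cos\theta$. Eq. (32) gives

$$
\langle L_s\rangle=\frac{\alpha^2m_1^2m_2^2m^3}{p^{11}}(1-e^2)^{3/2}\Big[\frac{800}9e^2F_0+384\,e^2F_1+\frac{1024}{15}F_2\Big],\tag{35}
$$

where the dilaton monopole, the Kalb–Ramond dipole and the dilaton quadrupole contribute, respectively,

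$$
\begin{aligned}
F_0&=1+\tfrac{217}4e^2+\tfrac{1259}4e^4+\tfrac{11815}{32}e^6+\tfrac{11455}{128}e^8+\tfrac{1125}{512}e^{10},\\
F_1&=1+\tfrac{111}4e^2+\tfrac{413}4e^4+\tfrac{2835}{32}e^6+\tfrac{2163}{128}e^8+\tfrac{175}{512}e^{10},\\
F_2&=1+\tfrac{2579}{48}e^2+\tfrac{42181}{96}e^4+\tfrac{89255}{96}e^6+\tfrac{871055}{1536}e^8+\tfrac{526895}{6144}e^{10}+\tfrac{375}{256}e^{12}.
\end{aligned}
$$

Relative to the Einstein luminosity, eq. (35) is of order $(\alpha/m^2)^2v^{12}$, which is sixth post-Newtonian order. The Kalb–Ramond dipole does not radiate on circular orbits. This is consistent with [8], where the Chern–Simons flux of non-spinning circular binaries starts at seventh order. On eccentric orbits it starts one order earlier, even for equal masses.

Eq. (25) also assigns each stationary body the dilaton charge $-\mathcal D/4\pi$, which is of order $\alpha^2$ and has a definite sign. The motion of these charges produces dipole radiation of the scalar-tensor type, at order $\alpha^4$ (see [9]). It is of order $\epsilon^{12}$ in the counting (3). However, it is enhanced by powers of the ratio of separation to radius, and it must be added for very wide binaries.

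## 6 Conclusions

The slow-motion limit of the action (1) can be found without expanding in $\alpha'$ and without symmetry. It consists of the two nonlinear equations (14,15), the local metric (13) and the linear system (17,18). The resulting luminosity (30) shows that monopole and dipole radiation do not depend on the spin coupling of [1]. The curvature terms generate both from unpolarized matter.

Black holes lie outside the weak-field assumption. The finite-coupling results are statements about the action (1) itself. Since string theory adds further terms at higher order in $\alpha'$, only the leading results, such as eqs. (32–35), are predictions of the full theory under the matter coupling assumed here.

## References

[1] A. A. Kehagias, arXiv:gr-qc/9403053.

[2] P. A. Cano and A. Ruipérez, arXiv:2111.04750.

[3] T. P. Sotiriou and E. Barausse, Phys. Rev. D 75, 084007 (2007), arXiv:gr-qc/0612065.

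[4] L. Amendola, C. Charmousis and S. C. Davis, arXiv:0704.0175.

[5] B. Elder and J. Sakstein, arXiv:2210.10955.

[6] P. Pani, E. Berti, V. Cardoso and J. Read, arXiv:1109.0928.

[7] Y. Ali-Haïmoud and Y. Chen, arXiv:1110.5329.

[8] K. Yagi, L. C. Stein, N. Yunes and T. Tanaka, Phys. Rev. D 85, 064022 (2012), and erratum, arXiv:1110.5950.

[9] K. Yagi, L. C. Stein and N. Yunes, arXiv:1510.02152.

[10] F.-L. Julié and E. Berti, arXiv:1909.05258; B. Shiralilou et al., arXiv:2105.13972.

[11] Z. Li et al., arXiv:2309.05991.

[12] A. Falkowski and P. Marinellis, arXiv:2407.16457.

[13] A. Nicolis, R. Rattazzi and E. Trincherini, arXiv:0811.2197.

[14] K. S. Thorne, Rev. Mod. Phys. 52, 299 (1980).
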